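\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\X}{\mathbf X}
\newcommand{\rk}{\mathbf r(\Sigma)}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}[1]{\|#1\|_{\infty}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title{A Short Proof of the Koltchinskii--Lounici Concentration Bound\\
for Bilinear Forms of Empirical Spectral Projectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

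\begin{document}
\maketitle

\begin{abstract}
Let $\hat\Sigma$ be the sample covariance of $n$ independent centered Gaussian vectors with covariance $\Sigma$ in a separable Hilbert space, and let $\rk=\tr(\Sigma)/\op{\Sigma}$. Let $P_r$ be a spectral projector of $\Sigma$ and $\hat P_r$ its empirical version. Koltchinskii and Lounici proved that the bilinear forms of $\hat P_r-\E\hat P_r$ differ from their linearization by a term of order $\sqrt{\rk}/n$, with an exponential tail bound. We give a short proof of this theorem under its original hypothesis, starting from Weyl's inequality and Gaussian concentration for Lipschitz functions. An exact identity writes the remainder as a sum of five inner products, and each of them is controlled by the distance from the sample to a set of constant probability. The proof uses no resolvent expansion, no smoothing or truncation, and no theorem on the size or concentration of $\op{\hat\Sigma-\Sigma}$. We also deduce their bias representation, with a smaller remainder, and their asymptotic normality theorem.
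\end{abstract}

\section{Introduction}\label{sec:intro}

Principal component analysis estimates the eigenspaces of a covariance operator by those of the sample covariance. For a fixed covariance, the limit laws of these estimators were found by Anderson \cite{And} in finite dimension and by Dauxois, Pousse and Romain \cite{DPR} in Hilbert space. When the dimension is proportional to the sample size, the estimators can be inconsistent; see Paul \cite{Paul} and Johnstone and Lu \cite{JL}. Koltchinskii and Lounici \cite{KL} treated the whole range in which the effective rank is small compared with the sample size. Their main theorem \cite[Theorem 3]{KL} says that a centered bilinear form of an empirical spectral projector is close to an average of independent variables, even when the bias is much larger than the fluctuations. Their limit theorems rest on it, as does the work of Koltchinskii, L\"offler and Nickl \cite{KLN} on efficient estimation. Our purpose is to give a simple proof of this theorem.

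The original proof expands the projector by the Riesz formula and a Neumann series. A second expansion, for clusters of eigenvalues, shows that the remainder is locally Lipschitz. The remainder is then multiplied by a cut-off so that Gaussian isoperimetry applies, and large deviations are treated separately. Two theorems of \cite{KLop} are also needed, on the expectation and on the concentration of the operator norm of the covariance error.

Koltchinskii \cite{K21} extended this method to smooth functionals of the covariance. The proofs were later simplified; see Koltchinskii and Zhilova \cite{KZ}, who use the Maurey--Pisier inequality, and Koltchinskii \cite[Section 4]{K22}. The last reference gives the simplest earlier route known to us. To apply it to a projector, one replaces the projector by a smooth function of the operator and invokes the differentiability theory of operator functions \cite[Remark 1.1]{K22}. One still needs the operator norm results, both to bound the remainder and to discard the event on which the replacement is invalid.

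We now fix the notation. Let $X,X_1,\dots,X_n$ be i.i.d.\ centered Gaussian vectors in a real separable Hilbert space $\HH$, and put
\[
\Sigma:=\E(X\otimes X),\qquad \hat\Sigma:=\frac1n\sum_{j=1}^nX_j\otimes X_j,\qquad \rk:=\frac{\tr(\Sigma)}{\op{\Sigma}}\ge1 .
\]
Here $\op{\cdot}$ is the operator norm, and $\rk$ is called the \emph{effective rank}. The eigenvalues of a compact nonnegative operator $A$, with multiplicities, are $\sigma_1(A)\ge\sigma_2(A)\ge\dots$. Let $\mu_r$ be the $r$-th largest distinct positive eigenvalue of $\Sigma$, with spectral projector $P_r$, index set $\Delta_r:=\{j:\sigma_j(\Sigma)=\mu_r\}$ and multiplicity $m_r$. The \emph{empirical spectral projector} $\hat P_r$ is the orthogonal projector onto the sum of the eigenspaces of $\hat\Sigma$ for the eigenvalues $\sigma_j(\hat\Sigma)$, $j\in\Delta_r$.

We exclude the trivial case in which $\Sigma$ is a multiple of the identity. The \emph{gap} $\bar g_r$ is the distance from $\mu_r$ to the rest of the spectrum of $\Sigma$, so that $0<\bar g_r\le\op{\Sigma}$. Define
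\[
C_r:=\sum_{s\ne r}\frac{P_s}{\mu_r-\mu_s},\qquad
L_r:=C_r(\hat\Sigma-\Sigma)P_r+P_r(\hat\Sigma-\Sigma)C_r,\qquad
R_r:=\hat P_r-\E\hat P_r-L_r .
\]
In $C_r$ we count the kernel of $\Sigma$ as an eigenspace with eigenvalue $0$. This does not affect $L_r$, since the observations are almost surely orthogonal to the kernel. The signs $\lesssim$ and $\lesssim_\gamma$ hide an absolute constant and a constant depending only on $\gamma$, respectively.

The paper is arranged as follows.
\begin{itemize}
\item Section \ref{sec:prelim} contains four short lemmas, whose ideas have the following sources. Lemma \ref{lem:conc} is a form of the isoperimetric argument used for Gaussian chaos \cite[Section 3.2]{LT}. Lemma \ref{lem:id} combines a classical identity for pairs of projections \cite[Section I.4.6]{Kato} with a commutator computation. Algebraic remainder formulas, and absorption arguments like the one in Lemma \ref{lem:size}, appear in Rei\ss{} and Wahl \cite{RW} and in Wahl \cite{Wahl}. Lemma \ref{lem:DK} is the Davis--Kahan inequality \cite{DK}, with a gap required of only one operator, as in Yu, Wang and Samworth \cite{YWS}.

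\item Section \ref{sec:main} proves the concentration bound for $\ip{R_ru}{v}$. The simplification comes from three observations. The remainder is exactly quadratic in $\hat P_r-P_r$ and $\hat\Sigma-\Sigma$, so first order perturbation bounds suffice. In these bounds only one of the two samples compared needs a gap, so an event of constant probability suffices, and Markov's inequality supplies one. Finally, the two errors need to be small only along fixed vectors, so the effective rank enters through a variance computation.

\item Sections \ref{sec:bias} and \ref{sec:clt} deduce the bias representation and the asymptotic normality \cite[Theorems 4 and 5]{KL}. They are not needed for the main theorem.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Our bounds are invariant under rescaling of $X$. In this section, and in the proofs of Theorems \ref{th:main} and \ref{th:bias}, we therefore assume that $\op{\Sigma}=1$. We drop the index $r$ and write
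\[
P=P_r,\quad Q=I-P,\quad \hat P=\hat P_r,\quad \hat Q=I-\hat P,\quad E=\hat\Sigma-\Sigma,\quad D=\hat P-P,
\]
together with $\mu=\mu_r$, $g=\bar g_r\le1$ and $C=C_r$. Note that $\op{D}\le 1$ and
\[
\Sigma P=\mu P,\qquad C(\mu-\Sigma)=(\mu-\Sigma)C=Q,\qquad CP=PC=0,\qquad \op{C}\le1/g .
\]

\subsection{Gaussian concentration near a set}

Give $\HH^n$ the norm $|x|:=(\sum_j\|x_j\|^2)^{1/2}$. Put $\X:=(X_1,\dots,X_n)$, and write $\PP(G)$ for $\PP\{\X\in G\}$. The Gaussian concentration inequality states that, for every $1$-Lipschitz $f:\HH^n\to\R$,
\begin{equation}\label{eq:gauss}
\PP\{f(\X)\ge\E f(\X)+s\}\le e^{-s^2/2},\qquad s\ge0 .
\end{equation}
In finite dimension this is \cite[Theorem 5.6]{BLM}, because $X_j$ is the image of a standard normal vector under the contraction $\Sigma^{1/2}$. The general case follows by passing to the limit along finite-dimensional projections.

\begin{lemma}\label{lem:conc}
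Let $G\subset\HH^n$ be a Borel set with $\PP(G)\ge p>0$. Let $F$ be a Borel function such that, for some $\alpha,\beta\ge0$,
\[
|F(x)-F(y)|\le\alpha|x-y|+\beta|x-y|^2\qquad\text{for all }x\in\HH^n,\ y\in G .
\]
Put $\tau(t):=t+\log(4/p)$. Then, for $t\ge1$, with probability at least $1-e^{-t}$,
\[
|F(\X)-\E F(\X)|\le4\alpha\sqrt{\tau(t)}+8\beta\tau(t).
\]
If $\beta=0$, then also $\Var F(\X)\le4\alpha^2\tau(1)$.
\end{lemma}

\begin{proof}
Let $M$ be a median of $F(\X)$ given $\X\in G$. The sets $G_+:=G\cap\{F\ge M\}$ and $G_-:=G\cap\{F\le M\}$ have probability at least $p/2$. Put $\rho:=\dist(\X,G_+)\vee\dist(\X,G_-)$. Comparing $\X$ with points of $G_-$ for the upper bound, and with points of $G_+$ for the lower bound, we get
\begin{equation}\label{eq:median}
|F(\X)-M|\le\alpha\rho+\beta\rho^2 .
\end{equation}
Let $f=\dist(\cdot,G_\pm)$, which vanishes with probability at least $p/2$. Applying \eqref{eq:gauss} to $-f$ with $s=\E f(\X)$ gives $\E f(\X)\le\sqrt{2\log(2/p)}$. Applying it to $f$ with $s=\sqrt{2(t+\log2)}$ then gives $\PP\{f(\X)^2>4\tau(t)\}\le e^{-t}/2$. Hence $\PP\{\rho^2>4\tau(t)\}\le e^{-t}$ for all $t\ge0$, and so $\E\rho^2\le4\tau(1)$. Both claims follow from \eqref{eq:median}, which also yields $|\E F(\X)-M|\le\alpha\E\rho+\beta\E\rho^2$.
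\end{proof}

\subsection{Two facts about perturbed projectors}

This subsection is deterministic, and $\hat\Sigma$ may be any compact nonnegative operator.

\begin{lemma}\label{lem:id}
With no restriction on the size of $E$,
\begin{equation}\label{eq:id}
D-(CEP+PEC)=(Q-P)D^2+C(ED-DE)P+P(DE-ED)C .
\end{equation}
\end{lemma}

\begin{proof}
From $D^2=\hat P+P-\hat PP-P\hat P$ we get $PD^2=-PDP$ and $QD^2=QDQ$. So the diagonal blocks of $D$ add up to $(Q-P)D^2$. Since $\hat P$ commutes with $\Sigma+E$,
\[
QDP=C(\mu-\Sigma)\hat PP=C(\hat P\Sigma-\Sigma\hat P)P=C(E\hat P-\hat PE)P=CEP+C(ED-DE)P .
\]
The remaining block $PDQ$ is the adjoint of this one.
\end{proof}

Weyl's inequality states that $|\sigma_j(\hat\Sigma)-\sigma_j(\Sigma)|\le\op{E}$ for all $j$. Thus the eigenvalues of $\hat\Sigma$ on the range of $\hat P$ are within $\op{E}$ of $\mu$, while those on the range of $\hat Q$ are at distance at least $g-\op{E}$ from $\mu$. (In infinite dimension this covers a zero eigenvalue too, since then $\mu\ge g$.) Consequently, for all $z\in\HH$,
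\begin{equation}\label{eq:weyl}
\|(\hat\Sigma-\mu)\hat Pz\|\le\op{E}\|\hat Pz\|,\qquad
\|(\hat\Sigma-\mu)\hat Qz\|\ge(g-\op{E})\|\hat Qz\| .
\end{equation}

\begin{lemma}\label{lem:DK}
Let $\hat\Sigma'$ be another compact nonnegative operator, with corresponding $E',\hat P',\hat Q'$. Then
\begin{equation}\label{eq:sin}
(g-\op{E}-\op{E'})\,\op{\hat Q\hat P'}\le\op{E-E'} .
\end{equation}
If $\op{E'}<g/2$, then for every $\hat\Sigma$,
\begin{equation}\label{eq:DK}
\op{\hat P-\hat P'}\le\frac{4\op{E-E'}}{g-2\op{E'}} .
\end{equation}
\end{lemma}

\begin{proof}
For $T:=\hat Q\hat P'$ we have $(\hat\Sigma-\mu)T=\hat Q(E-E')\hat P'+T(\hat\Sigma'-\mu)\hat P'$. Taking norms and using \eqref{eq:weyl} on both sides gives \eqref{eq:sin}. Since $\op{E}\le\op{E'}+\op{E-E'}$ and $\op{T}\le1$, it follows that $(g-2\op{E'})\op{T}\le2\op{E-E'}$. The same bound holds for $\hat Q'\hat P$, by \eqref{eq:sin} with the two operators exchanged. Finally, $\hat P-\hat P'=(\hat Q'\hat P)^*-T$.
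\end{proof}

\subsection{Moments along a fixed vector}

\begin{lemma}\label{lem:size}
Put $\varepsilon:=\sqrt{2\rk/n}$. For every nonrandom $z$ with $\|z\|\le1$,
\[
\E\|Ez\|\le\varepsilon,\qquad \E\bigl[\|Dz\|\,\one_{\{\op{E}\le g/2\}}\bigr]\le6\varepsilon/g .
\]
\end{lemma}

\begin{proof}
The formula for Gaussian fourth moments gives
\[
n\E\|Ez\|^2=\E\bigl[\ip{X}{z}^2\|X\|^2\bigr]-\|\Sigma z\|^2=\ip{\Sigma z}{z}\tr(\Sigma)+\|\Sigma z\|^2\le2\rk .
\]
For the second bound, write $Dz=\hat PQz-\hat QPz$ and note that
\[
\hat PQz=\hat P(\mu-\Sigma)Cz=\hat PECz+(\mu-\hat\Sigma)\hat PCz,\qquad
(\hat\Sigma-\mu)\hat QPz=\hat QEPz .
\]
As $\hat PC=DC$, on the event $\{\op{E}\le g/2\}$ the inequalities \eqref{eq:weyl} give
\[
\|Dz\|\le\|ECz\|+\frac g2\|DCz\|+\frac2g\|EPz\| .
\]
Let $K\le1$ be the supremum over $\|z\|\le1$ of the expectation to be bounded. Since $\|Cz\|\le1/g$, taking expectations over this event yields $K\le\varepsilon/g+K/2+2\varepsilon/g$.
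\end{proof}

\section{Concentration of Bilinear Forms}\label{sec:main}

As in \cite{KL}, we assume that for some $\gamma\in(0,1)$,
\begin{equation}\label{eq:hyp}
\E\op{\hat\Sigma-\Sigma}\le\frac{(1-\gamma)\bar g_r}{2} .
\end{equation}

\begin{theorem}\label{th:main}
Under \eqref{eq:hyp}, for all $u,v\in\HH$ and $t\ge1$, with probability at least $1-e^{-t}$,
\begin{equation}\label{eq:main}
|\ip{R_ru}{v}|\le c_\gamma\frac{\op{\Sigma}^2}{\bar g_r^2}
\biggl(\sqrt{\frac{\rk}{n}}\vee\sqrt{\frac tn}\biggr)\sqrt{\frac tn}\,\|u\|\|v\| ,
\end{equation}
where $c_\gamma\lesssim\gamma^{-2}\log(e/\gamma)$.
\end{theorem}

This contains \cite[Theorem 3]{KL}, whose bound has a third term $t/n$ in the maximum and is proved for the same range $t\ge1$.

The linear term is an average of independent variables. Indeed, $C_r\Sigma P_r=0$, so
\begin{equation}\label{eq:linear}
\ip{L_ru}{v}=\frac1n\sum_{j=1}^n\bigl(\xi_j(u,v)+\xi_j(v,u)\bigr),\qquad
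\xi_j(u,v):=\ip{X_j}{P_ru}\ip{X_j}{C_rv} .
\end{equation}
The two factors of $\xi_j(u,v)$ are independent centered normal variables, and the product of their standard deviations is at most $\op{\Sigma}\|u\|\|v\|/\bar g_r$. Bernstein's inequality therefore bounds $|\ip{L_ru}{v}|$ by a constant times this quantity times $\sqrt{t/n}\vee(t/n)$. The term with $t/n$ is absorbed by the right side of \eqref{eq:main}, and we recover \cite[Corollary 1]{KL}.

\begin{corollary}
Under \eqref{eq:hyp}, for all $u,v\in\HH$ and $t\ge1$, with probability at least $1-e^{-t}$,
\[
|\ip{(\hat P_r-\E\hat P_r)u}{v}|\lesssim
\biggl[\frac{\op{\Sigma}}{\bar g_r}+c_\gamma\frac{\op{\Sigma}^2}{\bar g_r^2}
\biggl(\sqrt{\frac{\rk}{n}}\vee\sqrt{\frac tn}\biggr)\biggr]\sqrt{\frac tn}\,\|u\|\|v\| .
\]
\end{corollary}

\begin{proof}[Proof of Theorem \ref{th:main}]
Assume that $\op{\Sigma}=\|u\|=\|v\|=1$. We regard $\hat\Sigma$, $E$ and $D$ as functions of the sample $x\in\HH^n$.

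\emph{Step 1: five inner products.} Let $S:=D-L_r$. Since $\E L_r=0$, we have $R_r=S-\E S$. By Lemma \ref{lem:id},
\[
\ip{Su}{v}=\ip{Du}{D(Q-P)v}+\ip{DPu}{ECv}-\ip{DCv}{EPu}+\ip{DPv}{ECu}-\ip{DCu}{EPv} .
\]
The operators $Q-P$, $P$ and $gC$ are contractions. So each of the five terms has the form
\[
F=\ip{Da}{Hb},\qquad H\in\{D,\,E/g\},
\]
with nonrandom vectors $a,b$ of norm at most $1$. It is enough to prove concentration for one such $F$.

\emph{Step 2: comparison with a sample that has a gap.} Let
\[
G_0:=\{y\in\HH^n:\op{E(y)}\le(1-\gamma/2)g/2\} .
\]
By \eqref{eq:hyp} and Markov's inequality, $\PP(G_0)\ge1-\frac{1-\gamma}{1-\gamma/2}\ge\gamma/2$.

Take $y\in G_0$ and any $x\in\HH^n$, and put $h:=|x-y|/\sqrt n$. We have $\hat\Sigma(x)=A_xA_x^*$, where $A_x:\R^n\to\HH$ has columns $x_j/\sqrt n$. Since $\op{A_x-A_y}\le h$ and $\op{A_y}^2=\op{\hat\Sigma(y)}\le3/2$,
\[
\op{E(x)-E(y)}\le2\op{A_y}h+h^2\le3h+h^2 .
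\]
Put $\kappa:=32/(\gamma g)\ge1$. Then
\begin{equation}\label{eq:lip}
\op{D(x)-D(y)}\le\kappa h,\qquad \op{H(x)-H(y)}\le\kappa(h+h^2) .
\end{equation}
For $h\le1$ the first bound follows from \eqref{eq:DK}, because $g-2\op{E(y)}\ge\gamma g/2$. For $h>1$ it holds because a difference of orthogonal projectors has norm at most $1$. The second bound is then clear for both choices of $H$.

\emph{Step 3: concentration.} By Lemma \ref{lem:size}, $\E[(\|Da\|+\|Hb\|)\one_{G_0}]\le12\varepsilon/g\le17g^{-1}\sqrt{\rk/n}$. Put
\[
\lambda:=3\kappa\sqrt{\rk/n},\qquad G:=\{y\in G_0:\|D(y)a\|+\|H(y)b\|\le\lambda\} .
\]
Markov's inequality gives $\PP(G_0\setminus G)\le17\gamma/96$, so $\PP(G)\ge\gamma/4$. For $y\in G$ and any $x$, we use \eqref{eq:lip} and $\|D(x)a\|\le1\wedge(\|D(y)a\|+\kappa h)$ to get
\begin{align*}
|F(x)-F(y)|&\le\kappa h\,\|H(y)b\|+\kappa(h+h^2)\,\|D(x)a\|\\
&\le\kappa h\bigl(\|H(y)b\|+\|D(y)a\|+\kappa h\bigr)+\kappa h^2
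\le\kappa\lambda h+2\kappa^2h^2 .
\end{align*}
Thus Lemma \ref{lem:conc} applies with $p=\gamma/4$, $\alpha=3\kappa^2\sqrt{\rk}/n$ and $\beta=2\kappa^2/n$. Apply it to each of the five terms, with $t+\log5$ in place of $t$. With probability at least $1-e^{-t}$,
\[
|\ip{R_ru}{v}|\le80\kappa^2\,\frac{\sqrt{\rk\,\tau}+\tau}{n},\qquad \tau:=t+\log(80/\gamma) .
\]
Since $\tau\le t\,(1+\log(80/\gamma))$, this is \eqref{eq:main}.
\end{proof}

\section{The Bias $\E\hat P_r-P_r$}\label{sec:bias}

The same lemmas describe the bias, once they are combined with the reflection symmetry of the Gaussian law. This symmetry was applied to expected projectors by Fan, Wang, Wang and Zhu \cite[Theorem 2]{FWWZ}.

\begin{theorem}\label{th:bias}
Under \eqref{eq:hyp}, $\E\hat P_r=(1+b_r)P_r+T_r$, where $b_r\le0$, $T_r$ is a nonnegative operator with $T_rP_r=0$, and
\[
|b_r|\lesssim_\gamma\frac{\op{\Sigma}^2}{\bar g_r^2}\,\frac{\rk}{n},\qquad
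\op{T_r}\lesssim_\gamma\frac{\op{\Sigma}^2}{\bar g_r^2}\,\frac{m_r}{n} .
\]
\end{theorem}

Here $b_rP_r=P_r(\E\hat P_r-P_r)P_r$, so $T_r$ is the remainder in \cite[Theorem 4]{KL}. The bound given there is larger by the factor $\sqrt{\rk}$.

\begin{proof}
Let $\theta$ be a unit vector in the range of $P$. The reflection $U:=I-2\theta\otimes\theta$ preserves the law of $X$, and applying it to the sample replaces $\hat P$ by $U\hat PU$. So $\E\hat P$ commutes with $U$, and $\theta$ is an eigenvector of $\E\hat P$. As $\theta$ is arbitrary, $\E\hat P$ is scalar on the range of $P$. This gives the representation, with $T_r=Q(\E\hat P)Q$.

Fix a unit vector $w$ and put $N:=\|Dw\|$. By \eqref{eq:lip}, both $N$ and $\ip{Dw}{\theta}$ satisfy the hypothesis of Lemma \ref{lem:conc} with $G=G_0$, $\alpha=\kappa/\sqrt n$ and $\beta=0$. Their variances are therefore $\lesssim_\gamma1/(g^2n)$. Since $\PP(G_0)\,\E N\le\E[N\one_{G_0}]+\sqrt{\Var N}$, we obtain
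\begin{equation}\label{eq:second}
\E N^2\lesssim_\gamma\bigl(\E[N\one_{G_0}]\bigr)^2+\frac1{g^2n} .
\end{equation}

If $Pw=w$, then $Dw=-\hat Qw$ and $b_r=\E\ip{Dw}{w}=-\E N^2$. The bound on $b_r$ follows from \eqref{eq:second} and Lemma \ref{lem:size}.

If $Qw=w$, then $Dw=\hat Pw$ and $\ip{T_rw}{w}=\E N^2$. On $G_0$, inequality \eqref{eq:sin} for the pair $(\Sigma,\hat\Sigma)$ gives $\op{Q\hat P}\le\op{E}/(g-\op{E})\le1-\gamma/2$. Hence $N\le\|PDw\|+(1-\gamma/2)N$ on $G_0$, so $N\one_{G_0}\le(2/\gamma)\|PDw\|$. Let $\theta_1,\dots,\theta_{m_r}$ be an orthonormal basis of the range of $P$. The variables $\ip{Dw}{\theta_l}$ are centered, by the first paragraph, and so
\[
\E\|PDw\|^2=\sum_{l=1}^{m_r}\Var\ip{Dw}{\theta_l}\lesssim_\gamma\frac{m_r}{g^2n} .
\]
Now \eqref{eq:second} gives the bound on $T_r$.
\end{proof}

\section{Asymptotic Normality of Bilinear Forms}\label{sec:clt}

Now let $\Sigma$ and $r$ depend on $n$, with $\HH$ fixed. In this section only, we use the bound
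\begin{equation}\label{eq:KLop}
\E\op{\hat\Sigma-\Sigma}\lesssim\op{\Sigma}\biggl(\sqrt{\frac{\rk}{n}}\vee\frac{\rk}{n}\biggr)
\end{equation}
of \cite[Theorem 4]{KLop}, in order to verify \eqref{eq:hyp}.

\begin{theorem}\label{th:clt}
Suppose that $\op{\Sigma}/\bar g_r=O(1)$ and $\rk=o(n)$, and that the finite limits
\begin{equation}\label{eq:limits}
\Gamma_1(u,v):=\lim_{n\to\infty}\mu_r\ip{P_ru}{v},\qquad
\Gamma_2(u,v):=\lim_{n\to\infty}\ip{\Sigma C_ru}{C_rv}
\end{equation}
exist for all $u,v\in\HH$. Then the finite-dimensional distributions of $\sqrt n\ip{(\hat P_r-\E\hat P_r)u}{v}$ converge to those of a centered Gaussian process whose covariance between $(u,v)$ and $(u',v')$ is
\[
\Gamma_1(u,u')\Gamma_2(v,v')+\Gamma_1(u,v')\Gamma_2(v,u')+\Gamma_1(v,u')\Gamma_2(u,v')+\Gamma_1(v,v')\Gamma_2(u,u') .
\]
The limit is unchanged if $u,v$ are replaced by nonrandom sequences $u_n\to u$, $v_n\to v$.
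\end{theorem}

\begin{proof}
By \eqref{eq:KLop}, condition \eqref{eq:hyp} holds with $\gamma=1/2$ for large $n$. Theorem \ref{th:main} then gives $\sqrt n\ip{R_ru_n}{v_n}\to0$ in probability. By \eqref{eq:linear}, $n\E\ip{L_ru}{v}^2\le4(\op{\Sigma}/\bar g_r)^2\|u\|^2\|v\|^2$, so in the linear term we may replace $u_n,v_n$ by their limits. The variables $\xi_j(u,v)$ are centered, have bounded fourth moments, and satisfy
\[
\E\,\xi_j(u,v)\xi_j(u',v')=\mu_r\ip{P_ru}{u'}\ip{\Sigma C_rv}{C_rv'}\to\Gamma_1(u,u')\Gamma_2(v,v') .
\]
Lyapunov's central limit theorem and the Cram\'er--Wold device finish the proof.
\end{proof}

\begin{remark}
This contains \cite[Theorem 5]{KL}. There $\rk=o(n)$, the norm $\op{\Sigma}$ is bounded, and $\mu_r$ lies in a fixed compact interval $J$ at distance at least $\delta>0$ from the rest of the spectrum. Moreover, the spectral measures of $\Sigma$ for each pair $u,v$ converge weakly, and the limit for some pair $w,w$ charges $J$. To check \eqref{eq:limits}, take a continuous $\chi:\R\to[0,1]$ that equals $1$ near $J$ and $0$ at distance at least $\delta$ from $J$. Integrating $\chi(s)$ and $s\chi(s)$ against the spectral measures shows that $\ip{P_ru}{v}$ and $\mu_r\ip{P_ru}{v}$ converge. Taking $u=v=w$, we see that $\mu_r$ converges. The functions $s(1-\chi(s))/(\mu_r-s)^2$ then converge uniformly to a bounded continuous function, so their integrals $\ip{\Sigma C_ru}{C_rv}$ converge as well.
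\end{remark}

\begin{thebibliography}{99}

\bibitem{And} T.~W. Anderson. Asymptotic theory for principal component analysis. \emph{Ann. Math. Statist.} 34 (1963), 122--148.

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}. Oxford University Press, 2013.

\bibitem{DPR} J. Dauxois, A. Pousse and Y. Romain. Asymptotic theory for the principal component analysis of a vector random function: some applications to statistical inference. \emph{J. Multivariate Anal.} 12 (1982), 136--154.

\bibitem{DK} C. Davis and W.~M. Kahan. The rotation of eigenvectors by a perturbation. III. \emph{SIAM J. Numer. Anal.} 7 (1970), 1--46.

\bibitem{FWWZ} J. Fan, D. Wang, K. Wang and Z. Zhu. Distributed estimation of principal eigenspaces. \emph{Ann. Statist.} 47 (2019), 3009--3031. arXiv:1702.06488.

\bibitem{JL} I.~M. Johnstone and A.~Y. Lu. On consistency and sparsity for principal components analysis in high dimensions. \emph{J. Amer. Statist. Assoc.} 104 (2009), 682--693.

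\bibitem{Kato} T. Kato. \emph{Perturbation Theory for Linear Operators}. Second edition, Springer, 1976.

\bibitem{K21} V. Koltchinskii. Asymptotically efficient estimation of smooth functionals of covariance operators. \emph{J. Eur. Math. Soc.} 23 (2021), 765--843. arXiv:1710.09072.

\bibitem{K22} V. Koltchinskii. Estimation of smooth functionals of covariance operators: jackknife bias reduction and bounds in terms of effective rank. arXiv:2205.10280, 2022.

\bibitem{KLN} V. Koltchinskii, M. L\"offler and R. Nickl. Efficient estimation of linear functionals of principal components. \emph{Ann. Statist.} 48 (2020), 464--490. arXiv:1708.07642.

\bibitem{KL} V. Koltchinskii and K. Lounici. Asymptotics and concentration bounds for bilinear forms of spectral projectors of sample covariance. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016), 1976--2013. Statements are numbered as in arXiv:1408.4643.

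\bibitem{KLop} V. Koltchinskii and K. Lounici. Concentration inequalities and moment bounds for sample covariance operators. \emph{Bernoulli} 23 (2017), 110--133. arXiv:1405.2468.

\bibitem{KZ} V. Koltchinskii and M. Zhilova. Estimation of smooth functionals in normal models: bias reduction and asymptotic efficiency. \emph{Ann. Statist.} 49 (2021), 2577--2610. arXiv:1912.08877.

\bibitem{LT} M. Ledoux and M. Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.

\bibitem{Paul} D. Paul. Asymptotics of sample eigenstructure for a large dimensional spiked covariance model. \emph{Statist. Sinica} 17 (2007), 1617--1642.

\bibitem{RW} M. Rei\ss{} and M. Wahl. Nonasymptotic upper bounds for the reconstruction error of PCA. \emph{Ann. Statist.} 48 (2020), 1098--1123. arXiv:1609.03779.

\bibitem{Wahl} M. Wahl. On the perturbation series for eigenvalues and eigenprojections. arXiv:1910.08460, 2019.

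\bibitem{YWS} Y. Yu, T. Wang and R.~J. Samworth. A useful variant of the Davis--Kahan theorem for statisticians. \emph{Biometrika} 102 (2015), 315--323. arXiv:1405.0680.

\end{thebibliography}

\end{document}
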